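\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\cee{\mathfrak{c}}
\newcommand\Pow{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}

\title[Large separable pseudoradial spaces]{A short construction of large
separable pseudoradial spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{pseudoradial, separable, tree, $\Sigma$-product}
\subjclass{54A25, 54A35, 54D55}

\begin{document}

\begin{abstract}
Dow and Juh\'asz proved that if $\cee\leq\aleph_2$, then some 0-dimensional
separable pseudoradial space has more than $\cee$ points. We give a short
elementary proof, which yields the following.
\begin{itemize}
\item If $2^{\aleph_2}>\cee$, and so in particular if $\cee\leq\aleph_2$,
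some 0-dimensional pseudoradial space with more than $\cee$ points has a
countable dense set of isolated points.
\item If the space need only be Hausdorff, an example with $2^{\cee}$
points exists in ZFC.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Pseudoradial spaces are those whose topology is determined by convergent
well-ordered sequences. By a \emph{sequence} we mean a family indexed by a
non-empty well-ordered set with no last element. It converges to $x$ if each
neighborhood of $x$ contains one of its tails. Passing to a cofinal
subsequence, one can always take the index set to be a regular cardinal. A
subset of a space is \emph{radially closed} if it contains the limits of all
convergent sequences of its points, and the space is \emph{pseudoradial} if
all such subsets are closed. Our spaces are Hausdorff.

A separable space whose topology is determined by $\omega$-sequences has at
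most $\cee$ points. Dow and Juh\'asz \cite{DJ} studied whether this bound
survives when longer sequences are allowed. Their main theorem
\cite[Theorem 4.3]{DJ} says that if $\cee\leq\aleph_2$ it does not, even for
0-dimensional spaces with a countable dense set of isolated points. In some
models there are compact examples. Indeed, compact sequentially compact
spaces are pseudoradial when $\cee\leq\aleph_2$ \cite{JS}, and Corral, Dow
and Szeptycki \cite{CDS} construct a separable one with $2^{\mathfrak p}$
points. But compact examples do not exist in the Cohen model \cite{DJ,CDS},
and the original proof is the only one we know of that covers the whole
theorem. That proof builds a subspace of a Stone space from a specially
designed independent family, a matching almost disjoint family, and a tree
with auxiliary nodes that index the ultrafilters.

We prove the theorem in two independent steps. First, any pseudoradial
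subspace of $2^{\cee}$ that contains the points of finite support can be
made separable by adding countably many isolated points. Second, the
countable subsets and the paths of a binary tree of height at most
$\omega_2$ together form a pseudoradial space in the ordinary product
topology.

Three ideas come from \cite{DJ}: to get many points from the branches of a
tree with $\cee$ nodes, to approach a branch through its traces on small
sets, and to make the members of an ideal on the countable dense set clopen.
The simplification is due to two changes. We define the ideal directly in
terms of convergence, so that no special families of sets need be built and
the dense set from the usual proof of the Hewitt--Marczewski--Pondiczery
theorem (see \cite[2.3.15]{Eng}) will do. We also admit \emph{all} countable
sets of nodes as points. This removes the indexing and lets us use the
standard argument for Noble's theorem \cite{Noble} that $\Sigma$-products of
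first countable spaces are Fr\'echet. Spaces of paths are also familiar
objects; compare the coarse wedge topology in \cite{Nyikos}. The proofs
below do not depend on any of these references.

We identify the power set $\Pow(S)$ with the product space $2^S$. The basic
neighborhoods of $y\subset S$ are thus the clopen sets
$\{a : a\cap F=y\cap F\}$ with $F\subset S$ finite. The finite sets are
dense, an increasing sequence of sets converges to its union, and a
decreasing one converges to its intersection. Monotone sequences are allowed
to repeat terms.

\section{Adding a countable dense set}

We begin by disposing of separability. This step uses no assumption on
$\cee$.

\begin{proposition}\label{dense}
Let $|T|\leq\cee$, and let $Y$ be a pseudoradial subspace of $\Pow(T)$
containing all finite subsets of $T$. Then $Y$ is a subspace of a
0-dimensional pseudoradial space $X$ in which $X\setminus Y$ is a countable
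dense set of isolated points.
\end{proposition}

\begin{proof}
We may take $T$ to be a set of irrational numbers, so that $Y$ is a subspace
of $\Pow(\mathbb R)$. Let $D$ be the family of non-empty subsets of
$\mathbb R$ that are finite unions of open intervals with rational
endpoints. Then $D$ is countable and disjoint from $Y$. Put $X=D\cup Y$, and
let $\sigma$ be the topology that $X$ inherits from $\Pow(\mathbb R)$.

Let $\mathcal I$ consist of those $I\subset D$ such that no
$\omega$-sequence from $I$ $\sigma$-converges to a point of $Y$. We give $X$
the topology $\tau$ generated by the $\sigma$-clopen sets together with the
sets $I$ and $X\setminus I$ for $I\in\mathcal I$. This topology is
0-dimensional and refines $\sigma$, and it agrees with $\sigma$ on $Y$. The
points of $D$ are isolated, since their singletons belong to $\mathcal I$.
Moreover:
\begin{itemize}
\item[$(*)$] if an $\omega$-sequence from $D$ $\sigma$-converges to
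$y\in Y$, then it $\tau$-converges to $y$.
\end{itemize}
Indeed, by the definition of $\mathcal I$, such a sequence visits each
$I\in\mathcal I$ only finitely often.

Each finite subset of $T$ is the intersection of a decreasing
$\omega$-sequence from $D$, so by $(*)$ it lies in the $\tau$-closure of
$D$. As the finite sets are dense in $Y$, the set $D$ is dense in
$(X,\tau)$.

Finally, let $A$ be radially closed in $(X,\tau)$ and let
$y\in X\setminus A$. We need a neighborhood of $y$ that misses $A$, and we
may assume that $y\in Y$. The set $A\cap Y$ is radially closed in $Y$, hence
closed in $Y$. Choose a $\sigma$-clopen set $U\ni y$ that misses $A\cap Y$,
and put $I=U\cap A\subset D$. If an $\omega$-sequence from $I$ had a
$\sigma$-limit in $Y$, that limit would be in $U$, because $U$ is
$\sigma$-closed, and in $A$, by $(*)$. This contradicts the choice of $U$.
So $I\in\mathcal I$, and $U\setminus I$ is the required neighborhood.
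\end{proof}

\section{Large examples in models of $2^{\aleph_2}>\cee$}

We can now prove the theorem of Dow and Juh\'asz. Their hypothesis
$\cee\leq\aleph_2$ implies ours by Cantor's theorem.

\begin{theorem}\label{main}
Assume that $2^{\aleph_2}>\cee$, and let $\lambda$ be the least cardinal
with $2^\lambda>\cee$. Then there is a 0-dimensional pseudoradial space of
cardinality $2^\lambda$ with a countable dense set of isolated points.
\end{theorem}

\begin{proof}
Note that $\lambda\in\{\omega_1,\omega_2\}$ and $\lambda\leq\cee$. Let $T$
be the tree $2^{<\lambda}$, ordered by extension. By the minimality of
$\lambda$ each level has size at most $\cee$, so $|T|\leq\cee$. A
\emph{path} is a downward closed chain in $T$, that is, a set
$\{f\restriction\alpha:\alpha<\beta\}$ with $f\in2^\lambda$ and
$\beta\leq\lambda$. Let $K$ be the set of paths, let $\Sigma$ be the set of
countable (possibly finite) subsets of $T$, and consider the subspace
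\[
Y=K\cup\Sigma
\]
of $\Pow(T)$. Since $|K|=2^\lambda$ and $|\Sigma|\leq\cee$, we have
$|Y|=2^\lambda$. By Proposition~\ref{dense}, it remains to show that $Y$ is
pseudoradial. So let $A$ be radially closed in $Y$, and let $y\in Y$ be in
the closure of $A$. One of the next two claims applies and gives $y\in A$.

\begin{claim}
If $y$ is in the closure of $A\cap K$, then $y\in A$.
\end{claim}

\begin{proof}[Proof of Claim]
The failure of a set to be a path is witnessed by two nodes, so $K$ is
closed and $y$ is a path. Suppose that $y\notin A$. Among the nodes lying
strictly above all members of $y$, at most two are minimal, and every path
properly extending $y$ contains one of these. Thus $y$ has a neighborhood
containing no such path, and so $y$ is in the closure of
\[
B=\{a\in A\cap K: y\not\subset a\}.
\]
In particular $y\neq\emptyset$. For each $t\in y$ choose $a_t\in B$ with
$t\in a_t$. Since $a_t$ is downward closed and does not include $y$, the
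node $t$ is not the last element of $y$. Hence $\langle a_t:t\in y\rangle$
is a sequence from $A$, and we check that it converges to $y$.

If $s\in y$, then $s\in a_t$ for all $t\geq s$ in $y$. Suppose that
$s\notin y$ and that $s\in a_t$ for cofinally many $t\in y$. Each such $t$
is comparable with $s$, and $s\leq t$ is impossible since $s\notin y$. So
$s$ lies above all of $y$. But then no member of $B$ contains $s$, which is
absurd. Thus the sequence converges to $y$, contradicting $y\notin A$.
\end{proof}

\begin{claim}
If $y$ is in the closure of $A\cap\Sigma$, then $y\in A$.
\end{claim}

\begin{proof}[Proof of Claim]
For each finite $F\subset T$ choose $a_F\in A\cap\Sigma$ with
$a_F\cap F=y\cap F$. Call $M\subset T$ \emph{full} if $a_F\subset M$ for all
finite $F\subset M$. For $S\subset T$, let $h(S)$ be the least full set
including $S$, and let $H(S)$ be the least full and downward closed set
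including $S$. Both operations are monotone, and both are obtained by
closing off in $\omega$ steps. Since each $a_F$ is countable and each node
has at most $\aleph_1$ predecessors,
\[
|h(S)|\leq|S|+\aleph_0\qquad\text{and}\qquad|H(S)|\leq|S|+\aleph_1 .
\]
We reach $y$ by taking limits of lengths $\omega$, $\omega_1$ and $\omega_2$
in turn.

\smallskip
(1) \emph{If $M$ is full and countable, then $y\cap M\in A$.}
Write $M$ as an increasing union of finite sets $F_n$, $n<\omega$. Each
$a_{F_n}$ is a subset of $M$ that agrees with $y$ on $F_n$. So these members
of $A$ converge to $y\cap M$, which is a point of $\Sigma\subset Y$.

\smallskip
(2) \emph{If $M$ is full and downward closed and $|M|\leq\aleph_1$, then
$y\cap M\in A$.}
Write $M$ as an increasing union of countable sets $S_\xi$, $\xi<\omega_1$.
The sets $y\cap h(S_\xi)$ belong to $A$ by (1), and they increase to
$y\cap M$ because $S_\xi\subset h(S_\xi)\subset M$. This limit is a point of
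$Y$: it is countable if $y$ is countable, and it is a path if $y$ is a path.

\smallskip
(3) As $|y|\leq\aleph_2$, we can write $y$ as an increasing union of sets
$S_\xi$, $\xi<\omega_2$, of size at most $\aleph_1$. The sets
$y\cap H(S_\xi)$ belong to $A$ by (2), and they increase to $y$. Therefore
$y\in A$.
\end{proof}

Hence $A$ is closed in $Y$, and the theorem follows.
\end{proof}

When $\cee\leq\aleph_2$, our space has the same cardinality as the one
constructed in \cite{DJ}. This is $2^{\cee}$ if CH holds or if
$\cee=2^{\aleph_1}=\aleph_2$. The introductory remarks in \cite{DJ} mention
$2^{\cee}$ without this proviso, but when $\cee=\aleph_2<2^{\aleph_1}$ the
construction there, like ours, gives $2^{\aleph_1}$ points.

\section{A Hausdorff example in ZFC}

Dow and Juh\'asz also ask whether ZFC provides a separable Hausdorff
pseudoradial space with more than $\cee$ points. The same set $D$ gives one.
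Since regularity is not required, we can use the standard device of
declaring radially closed sets to be closed.

\begin{proposition}
There is a Hausdorff pseudoradial space of cardinality $2^{\cee}$ with a
countable dense set of isolated points.
\end{proposition}

\begin{proof}
Let $T$ be the set of all irrationals, let $Y=\Pow(T)$, and define $D$, $X$
and $\sigma$ as in the proof of Proposition~\ref{dense}. Say that
$A\subset X$ is $\rho$-closed if it contains every point of $Y$ that is the
$\sigma$-limit of a sequence from $A$. These sets are closed under
intersections. They are also closed under finite unions, since a sequence
from $A\cup B$ has a cofinal subsequence in $A$ or in $B$. So they define a
topology $\rho$ on $X$. It refines $\sigma$, hence is Hausdorff, and the
points of $D$ are isolated in it.

A sequence that $\sigma$-converges to $y\in Y$ also $\rho$-converges to $y$,
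as otherwise a cofinal subsequence would lie in a $\rho$-closed set missing
$y$. It follows that every radially closed subset of $(X,\rho)$ is
$\rho$-closed. It also follows, as before, that the $\rho$-closure of $D$
contains the finite subsets of $T$. Every infinite $y\subset T$ is the union
of an increasing sequence of sets of smaller cardinality, so by induction on
$|y|$ this closure contains all of $Y$.
\end{proof}

This does not settle the question in \cite{DJ} of whether a regular example
exists in ZFC. The proof of Theorem~\ref{main} stops at $\omega_2$ because a
longer path is not a union of paths of size at most $\aleph_1$. The first
case of their question that it leaves open is the following.

\begin{question}
Does $2^{\aleph_3}>\cee$ imply that some regular separable pseudoradial
space has more than $\cee$ points?
\end{question}

\end{document}
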